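\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[Theorem]{Problem}
\newtheorem{remark}[Theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
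\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Non-abelian entanglements of elliptic curves are uniformly bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the intersections $K(E[m_1])\cap K(E[m_2])$, where $E$ is an elliptic curve without complex multiplication over a number field $K$ of degree $d$ and $m_1,m_2$ are coprime. We prove that the commutator subgroup of the Galois group of such an intersection has order bounded in terms of $d$ alone. When $K=\Q(j(E))$ we also bound the level: there is an integer $M$, depending only on $d$, such that all these intersections lie in $K^{\rm ab}(E[M])$. Consequently, finitely many modular curves account for all such $E$ with a non-abelian entanglement. The results are unconditional; in particular, no answer to Serre's uniformity question is assumed.
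\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve without complex multiplication over a number field $K$, and let
\[
G:=\rho_E(G_K)\subseteq \GL_2(\Zh)
\]
be the image of the Galois representation on its torsion. We write $G(m)$ for the reduction of $G$ modulo $m$, and $\tilde G:=\la G,-I\ra$. For coprime $m_1$ and $m_2$, the field $K(E[m_1])\cap K(E[m_2])$ measures the failure of $G(m_1m_2)$ to equal $G(m_1)\times G(m_2)$. It is called an \textbf{entanglement} of $E$, and it is \textbf{non-abelian} if its Galois group over $K$ is. Our subject is the following problem of Brau and Jones \cite[Question 1.1]{BJ}, in the form given by Jones and McMurdy \cite[Problem 1.3]{JM}.

\begin{problem}\label{problem}
Determine which elliptic curves over a given number field have a non-abelian entanglement.
\end{problem}

These curves correspond to points on an infinite collection of modular curves. Jones and McMurdy found the maximal members of genus zero, which have levels $6$, $10$, $15$ and $18$. They also named the obstacle to a full solution: the curves of higher genus might have sporadic points at arbitrarily large levels. A positive answer to Serre's uniformity question would remove this obstacle, but that question is open even over $\Q$. For further families of entanglements see \cite{DM} and \cite{DLM}, and for the conjectural picture over $\Q$ see \cite{Zy}. Furio \cite{Fu} bounds entanglements over $\Q$ at primes of non-split Cartan type, as part of a bound for the index of $G$ in terms of the height of $E$.

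We show that the obstacle can be removed without answering Serre's question. Let
\[
S:=[G,G]=\rho_E(G_{K^{\rm ab}})\subseteq\SL_2(\Zh)
\]
be the closed commutator subgroup. Let $S_\ell$ be its projection to $\SL_2(\Z_\ell)$, and $S_M$ its projection to $\prod_{\ell\mid M}\SL_2(\Z_\ell)$. If $S=\prod_\ell S_\ell$, then every entanglement of $E$ is abelian. Our main theorem says that this equality can fail only at a bounded level.

\begin{Theorem}\label{levelthm}
For every $d\ge1$ there is an integer $M=M(d)$ with the following property. Let $E$ be a non-CM elliptic curve over $K=\Q(j(E))$, with $[K:\Q]\le d$. Then
\[
S=S_M\times\prod_{p\nmid M}S_p,
\]
and $S_M$ contains every element of $\prod_{\ell\mid M}\SL_2(\Z_\ell)$ that is congruent to $I$ modulo $M$.
\end{Theorem}

This covers every non-CM elliptic curve over $\Q$. For arbitrary $K$ we obtain a uniform bound on the size of the failure.

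\begin{Theorem}\label{sizethm}
For every $d\ge1$ there is a constant $C(d)$ such that $[\prod_\ell S_\ell:S]\le C(d)$ for every non-CM elliptic curve over every number field of degree at most $d$.
\end{Theorem}

In terms of division fields, the theorems give the following.

\begin{cor}\label{fieldcor}
Let $E$ be a non-CM elliptic curve over a number field $K$ of degree at most $d$. Let $m_1,m_2$ be coprime and put $F:=K(E[m_1])\cap K(E[m_2])$.
\begin{enumerate}
\item The commutator subgroup of $\Gal(F/K)$ has order at most $C(d)$.
\item If $K=\Q(j(E))$, then $F\subseteq K^{\rm ab}(E[\gcd(m_1,M)])\cap K^{\rm ab}(E[\gcd(m_2,M)])$. In particular, $F/K$ is abelian whenever $m_1$ or $m_2$ is coprime to $M$.
\end{enumerate}
\end{cor}

\begin{remark}
We do not compute $M(d)$ or $C(d)$, nor do we determine the points on the finitely many modular curves that remain. The hypothesis $K=\Q(j(E))$ cannot be dropped from Theorem \ref{levelthm} without settling an open case of Serre's question; see Section \ref{basechange}.
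\end{remark}

The proof has two steps. The first, in Section \ref{reduction}, reduces both theorems to the next proposition. For a Cartan subgroup $C_q\subseteq\GL_2(\F_q)$, split or not, put $\bar C_q:=C_q/\F_q^\times$, and let $\ve_q$ be the quadratic character of the normalizer of $C_q$ with kernel $C_q$.

\begin{proposition}\label{keyprop}
For all $d,m\ge1$ there is a constant $B=B(d,m)$ with the following property. Let $E$ be a non-CM elliptic curve over $K=\Q(j(E))$, with $[K:\Q]\le d$. Let $\CC$ be a finite set of odd primes $q\nmid m$, for each of which $G(q)$ normalizes a Cartan subgroup $C_q$. Put
\[
H:=\{g\in\tilde G:\ g\equiv I\bmod m,\ \text{ and } g\bmod q\in C_q\text{ for all }q\in\CC\}.
\]
Then the image of $H$ in $\prod_{q\in\CC}\bar C_q$ contains $\prod_{q\in\CC,\,q>B}\bar C_q$.
\end{proposition}

For $K=\Q$, $m=1$ and a single non-split prime, this follows from the theorem of Le Fourn and Lemos \cite{LL}, sharpened by Furio and Lombardo \cite{FL}. Their proof follows Bilu and Parent \cite{BP} in combining Mazur's method, Runge's method and isogeny estimates.

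The second step is the proof of Proposition \ref{keyprop}, in Sections \ref{heights}--\ref{keyproof}. We retain the isogeny estimates, but otherwise work with N\'eron--Tate heights. The sum of the conjugates of a point on a modular curve is a rational point of the Jacobian. As in Merel's use of the winding quotient \cite{Me}, it is therefore supported on newforms whose central $L$-value vanishes. The approximate functional equation turns this into a linear relation among height pairings. If the proposition fails, one term of the relation is larger than all the others together. Showing this requires a version of Mumford's inequality \cite{Mu} that is uniform in the level (Section \ref{heights}), and an inequality in the opposite direction, which we obtain from the moduli space of abelian surfaces (Section \ref{surfaces}).

\section{An application to the classification of non-abelian entanglements}

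\begin{proof}[Proof of Corollary \ref{fieldcor}]
The commutator subgroup of $\Gal(F/K)$ has order $[FK^{\rm ab}:K^{\rm ab}]$. This is at most $[S(m_1)\times S(m_2):S(m_1m_2)]$, which is at most $[\prod S_\ell:S]$. This proves (1).

For (2), let $N_\ell:=S_\ell$ if $\ell\nmid M$, and let $N_\ell\subseteq\SL_2(\Z_\ell)$ be the kernel of reduction modulo $M$ if $\ell\mid M$. By Theorem \ref{levelthm}, $N_\ell\subseteq S$. Each $N_\ell$ fixes $F$, since $\ell$ does not divide both $m_1$ and $m_2$. An element of $S$ that is trivial modulo $\gcd(m_i,M)$ is the product of an element of $\prod N_\ell$ and an element that is trivial modulo $m_i$. Hence it fixes $F$.
\end{proof}

Let $\mathcal H_d$ be the finite set of subgroups of $\GL_2(\Z/M(d)\Z)$ that contain $-I$ and whose commutator subgroup is not the product of its projections to the prime power levels.

\begin{cor}
Let $E$ be a non-CM elliptic curve over $K=\Q(j(E))$, with $[K:\Q]\le d$.
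\begin{enumerate}
\item If $E$ has a non-abelian entanglement at any level, then $\tilde G(M)\in\mathcal H_d$. Thus $E$ gives a $K$-point on one of the finitely many modular curves $X_\Gamma$ with $\Gamma\in\mathcal H_d$. For fixed $K$, and outside finitely many $j$-invariants, this curve has genus at most one.
\item If $K=\Q$, then $E$ has a non-abelian entanglement if and only if $\tilde G(M)\in\mathcal H_d$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{levelthm}, $\tilde G(M)\notin\mathcal H_d$ if and only if $S=\prod S_\ell$. In that case $S$ fixes every entanglement. Together with Faltings' theorem, this gives (1). Conversely, if every entanglement is abelian, then Goursat's lemma shows that $G$ contains each $S_\ell$. Over $\Q$ we have $S=G\cap\SL_2(\Zh)$ by the Kronecker--Weber theorem, and so $S=\prod S_\ell$.
\end{proof}

\section{Reducing to Cartan subgroups}\label{reduction}

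In this section $E$ is a non-CM elliptic curve over any number field $K$ of degree at most $d$. We regard $\GL_2(\Z_p)$ as a subgroup of $\GL_2(\Zh)$.

\subsection{Lemmas on ramification and fibered products}

\begin{lemma}\label{locallemma}
There is $B_1=B_1(d)\ge12d$ such that each prime $p>B_1$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $G(p)\supseteq\SL_2(\F_p)$.
\item[(b)] $G(p)$ lies in a Borel or a Cartan subgroup, so that $S_p$ is a pro-$p$ group.
\item[(c)] $G(p)$ normalizes a Cartan subgroup $C_p$ without lying in it. Moreover, some element of $G\cap\GL_2(\Z_p)$ reduces to an element of $C_p$ that generates a subgroup of index at most $12d$, and of order greater than $5$, in $\bar C_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a place above $p$. Over an extension of the completion with absolute ramification index $e\le6d$, the curve $E$ is semistable. By \cite[\S\S1.10--1.12]{Se}, the image in $\PGL_2(\F_p)$ of the inertia group of this extension contains an element of order $p$ or of order at least $(p-1)/e$. For large $p$ this excludes the exceptional subgroups. So if (a) and (b) fail, then $G(p)$ normalizes some $C_p$, and our element lies in $\bar C_p$ and generates a subgroup of index at most $2e$. If the reduction is good, inertia acts trivially on the prime-to-$p$ torsion, and (c) holds.

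It remains to exclude that $G(p)$ normalizes $C_p$ and $E$ has potentially multiplicative reduction at \emph{every} place above $p$. We adapt arguments of Momose \cite{Mo}, Kamienny and Merel \cite{Me}. The element of inertia has the eigenline $\mu_p$. Hence $C_p$ is split, and at each place above $p$ one of its two lines is $\mu_p$. For each embedding $\sigma:K\to\Qb_p$, let $q_\sigma$ be the Tate parameter of $\sigma E$. The other line is generated by a $p$-th root $q'_\sigma$ of $q_\sigma$. Let $P_\sigma,P'_\sigma\in X_0(p)$ be the points given by these two lines. Then $P_\sigma$ and $w_pP'_\sigma$ lie in the residue disc of $\infty$, with parameters $q_\sigma$ and $q'_\sigma$. The divisor $\sum_\sigma(P_\sigma+P'_\sigma)$ is defined over $\Q$.

Let $F=\sum a_nq^n$ be a newform of weight $2$ on $\Gamma_0(p)$ with $L(F,1)\ne0$. The corresponding quotient $A_F$ of $J_0(p)$ has rank zero \cite[Corollary 14.3]{Ka}, and $w_p=-1$ on it. So $\sum_\sigma(P_\sigma-w_pP'_\sigma)$ has torsion image in $A_F$. Taking its $p$-adic logarithm gives
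\begin{equation}\label{logrel}
\sum_{n\ge1}a_nc_n=0,\qquad\text{where } c_n:=\frac1n\sum_\sigma\big(q_\sigma^n-q_\sigma'^{\,n}\big).
\end{equation}
The polynomials $R=\prod(1-q_\sigma t)$ and $R'=\prod(1-q'_\sigma t)$ lie in $1+pt\Z_p[t]$. They are distinct, because $|q'_\sigma|=|q_\sigma|^{1/p}$. Write $R'-R=p^k\sum_{1\le n\le d}b_nt^n$, with $k\ge1$ and with $b_n\in\Z_p$ not all divisible by $p$. Then
\[
\sum c_nt^n=\log(R'/R)\equiv p^k\sum_{n\le d} b_nt^n\pmod{p^{k+1}}.
\]
The modular symbol $(T_2-3)\{0,\infty\}$ is cuspidal, and its $F$-component vanishes when $L(F,1)=0$. By \eqref{logrel}, it is killed by $\sum c_nT_n$. Dividing by $p^k$ and reducing, we obtain
\[
(T_2-3)\sum_{n\le d}b_nT_n\{0,\infty\}=0\quad\text{in }H_1(X_0(p),\text{cusps};\Z)\otimes\F_p.
\]
This is a non-trivial relation among $T_1\{0,\infty\},\dots,T_{2d}\{0,\infty\}$. For $p$ large in terms of $d$, these symbols are linearly independent over every field, by Parent \cite[Proposition 1.7 of the arXiv version]{Pa}. This is a contradiction.
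\end{proof}

For the rest of this section, $\CC$ is the set of primes $p>B_1$ of type (c). It is finite by Serre's open image theorem. For $q\in\CC$, let $c\mapsto c^*$ be the conjugation of $C_q$. We identify $\bar C_q$ with $C_q\cap\SL_2(\F_q)$ by $c\mapsto c^*/c$, so that $S(q)\subseteq\bar C_q$. For $s$ in the normalizer and $c\in C_q$,
\begin{equation}\label{commutator}
scs^{-1}c^{-1}=\begin{cases}c^*/c&\text{if }\ve_q(s)=-1,\\ 1&\text{if }\ve_q(s)=1.\end{cases}
\end{equation}
We also use the theorem of Cadoret and Tamagawa that the index of the $\ell$-adic image of $G_K$ is bounded in terms of $\ell$ and $d$ (\cite{CT}; see \cite[Theorem 2.3]{CP}). It implies that $S_\ell$ contains a principal congruence subgroup of $\SL_2(\Z_\ell)$ of level bounded in terms of $\ell$ and $d$.

\begin{lemma}\label{kernellemma}
There is an integer $m=m(d)$, divisible exactly by the primes $\ell\le B_1$, such that $S$ contains
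\[
N:=\prod_{\ell\mid m}\{g\in\SL_2(\Z_\ell):g\equiv I\bmod m\}\times\prod_{q\in\CC}\ker\big(S_q\to S(q)\big)\times\prod_{p>B_1,\ p\notin\CC}S_p .
\]
\end{lemma}

\begin{proof}
Put $\Gamma_\ell:=S_\ell/(S\cap\SL_2(\Z_\ell))$. By Goursat's lemma, $\Gamma_\ell$ is a quotient of a closed subgroup of $\prod_{q\ne\ell}\Gamma_q$.

Let $p>B_1$. In case (a) we have $S_p=\SL_2(\Z_p)$. Every non-trivial quotient of this group maps onto $\PSL_2(\F_p)$, which is not a subquotient of $\SL_2(\Z_q)$ for $q\ne p$. So $\Gamma_p=1$. In case (b), $\Gamma_p$ is pro-$p$. In case (c), the prime-to-$p$ part of its order is at most $12d$, by Lemma \ref{locallemma} and \eqref{commutator}.

Thus, for every prime $q$, the order of $\Gamma_q$ involves only $q$ and primes at most $B_1$. By the first paragraph, $\Gamma_p$ has order prime to $p$ for all $p>B_1$. Hence $S$ contains the last two factors of $N$, and $|\Gamma_p|\le12d$ for $p>B_1$.

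Finally let $\ell\le B_1$. The pro-$\ell$ subgroups of $\prod_{q\ne\ell}\Gamma_q$, and hence those of $\Gamma_\ell$, have exponent dividing some $\ell^b$ bounded in terms of $d$. So $S$ contains the $\ell^b$-th powers of a principal congruence subgroup of $\SL_2(\Z_\ell)$ of bounded level. These generate another such subgroup.
\end{proof}

\subsection{Proofs of the theorems, assuming Proposition \ref{keyprop}}

Let $B:=\max(B_1,B(d,m))$, with $m$ as in Lemma \ref{kernellemma}.

\begin{proof}[Proof of Theorem \ref{levelthm}]
Let $p\in\CC$ with $p>B$, and let $t\in\bar C_p$. By Proposition \ref{keyprop}, some $c\in H$ has image $t$ in $\bar C_p$ and trivial image in $\bar C_q$ for all other $q\in\CC$. Choose $s\in G$ with $\ve_p(s)=-1$. By \eqref{commutator}, the commutator of $s$ and $c$ reduces to $t$ modulo $p$, and it is trivial modulo $m$ and modulo the other primes of $\CC$. Together with Lemma \ref{kernellemma}, this shows that $S\supseteq S_p$.

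So $S\supseteq S_p$ for all $p>B$. For $\ell\le B$, Lemma \ref{kernellemma} and the theorem of Cadoret and Tamagawa show that $S$ contains a principal congruence subgroup of $\SL_2(\Z_\ell)$ of bounded level $\ell^{k_\ell}$, with $k_\ell\ge1$. Take $M=\prod_{\ell\le B}\ell^{k_\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sizethm}]
Choose $E_0$ over $\Q(j(E))$ with $j(E_0)=j(E)$, and let $G_0$ be its Galois image. We may regard $\tilde G$ as a subgroup of index at most $d$ in $\tilde G_0$. For $q\in\CC$, the group $\tilde G_0(q)$ has order prime to $q$ and contains an element of $C_q$ of projective order greater than $5$. By Dickson's classification, it normalizes $C_q$.

Define $H\subseteq\tilde G$ as in Proposition \ref{keyprop}, and let $\Xi$ be the group of characters of $\bar C:=\prod_{q\in\CC}\bar C_q$ that are trivial on $H$. Applying the proposition to $E_0$ gives $|\Xi|\le d\prod_{q\le B}(q+1)$.

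Let $\theta=(\theta_q)$ be a character of $\bar C$ that is trivial on the image of $\{g\in S:g\equiv I\bmod m\}$. By \eqref{commutator}, for each $s\in G$ the character $\theta^s:=\prod_{\ve_q(s)=-1}\theta_q$ belongs to $\Xi$. Each $\ve_q$ is non-trivial on $G$, so $\theta$ is determined by the subset $\{\theta^s:s\in G\}$ of $\Xi$. There are therefore at most $2^{|\Xi|}$ such $\theta$. Since $(\prod S_\ell)/N$ embeds in $\SL_2(\Z/m\Z)\times\bar C$, we conclude that $[\prod S_\ell:S]\le m^3\,2^{|\Xi|}$.
\end{proof}

\section{Upper bounds for height pairings on modular curves}\label{heights}

Put $\GG:=\GL_2(\Af)$ and $\KK:=\GL_2(\Zh)$, and let $\KK(L)\subseteq\KK$ be the kernel of reduction modulo $L$. Every level group $U$ below is an open subgroup of $\KK(L')$ for some $L'\ge3$. Let $X_U$ be the associated projective modular curve over $\Q$, which is geometrically disconnected, and let $J_U$ be its Jacobian. A pair $x=(E,\eta)$, with $E/\Qb$ an elliptic curve and $\eta$ a basis of its rational adelic Tate module, defines a point on every $X_U$. These pairs are taken up to quasi-isogeny, and $\GG$ acts on them on the right.

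For $P\in X_U(\Qb)$, let $[P]\in J_U(\Qb)\otimes\Q$ be the class of $P$ minus a cusp of the same component. By the Manin--Drinfeld theorem, the choice of cusp does not matter. Let $\la P,Q\ra_U$ be the N\'eron--Tate pairing of $[P]$ and $[Q]$, which is zero for points on different components. For $U'\subseteq U$, the projection formula reads
\begin{equation}\label{projection}
\la x,x'\ra_U=\sum_{u\in U/U'}\la x,x'u\ra_{U'}.
\end{equation}
We write $h(P)$ for the absolute logarithmic height of $j(P)$. Sums $\sum_v$ run over the places of a large enough number field $F$, with the weights $[F_v:\Q_v]/[F:\Q]$.

\subsection{Green functions}

Let $X$ be a geometric component of $X_U$, where $U\supseteq\KK(L)$, and let $\mu$ be its degree over the $j$-line. At a finite place we use the Berkovich analytification of $X$; for potential theory on it see \cite{Th} and \cite{Zh}. Let $\nu_v$ be $1/\mu$ times the pullback under $j$ of the uniform probability measure on the unit circle if $v$ is infinite, and of the point mass at the Gauss point if $v$ is finite. Let $g_v(P,Q)$ be the symmetric Green function for $\nu_v$, which tends to $+\infty$ on the diagonal and has $\nu_v$-integral zero in each variable. Its sum over the fiber $j(Q)=t$ is
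\[
\lambda_v(j(P),t):=\log^+|j(P)|_v+\log^+|t|_v-\log|j(P)-t|_v .
\]
The pairing of two disjoint divisors of degree zero is $-\sum_vg_v$, extended bilinearly. Represent $[P]$ and $[Q]$ by subtracting $1/\mu$ times a fiber of $j$. For distinct non-cuspidal $P,Q\in X(\Qb)$, this gives
\begin{equation}\label{neron}
\la P,Q\ra_U=\frac{h(P)+h(Q)}{\mu}-\sum_vg_v(P,Q).
\end{equation}

\begin{lemma}\label{green}
We have $g_v\ge-c_v/\mu$ everywhere, where $c_v\ll\log L$ for infinite $v$ and $c_v\ll\log|1/L|_v$ for finite $v$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Summing over the fibers of $X(L)\to X$, we may assume that $X=X(L)$. In each variable, $g_v$ is superharmonic off the support of $\nu_v$. So it is enough to bound $g_v(P,Q)$ when both points lie in this support.

Let $v$ be infinite. Let $k_t$ be the heat kernel of $\Gamma(L)\backslash\mathbb H$, whose area is $A=\pi\mu/3$. The hyperbolic Green function is $2\pi\int_0^\infty(k_t-1/A)\,dt$. It differs from $g_v$ by $(\phi(j(P))+\phi(j(Q)))/\mu$, for a continuous function $\phi$ on $\C$ that does not depend on $L$. On $|j|=1$, the value $k_1(P,P)$ is at most its analogue at level one, and so is $O(1)$. Selberg's eigenvalue bound now gives $|k_t(P,Q)-1/A|\ll e^{-3t/16}$ for $t\ge1$. Use this for $t\ge6\log\mu$, and use $k_t\ge0$ for smaller $t$. We get $g_v\ge-O(\log\mu)/\mu$, and $\mu\le L^3$.

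Let $v$ lie above $\ell$, and let $\ell^k$ exactly divide $L$. By \cite[Chapter 13]{KM}, $\nu_v$ is uniformly distributed on points $\xi_D$ indexed by the cyclic subgroups $D\subseteq(\Z/\ell^k\Z)^2$ of order $\ell^k$. At $\xi_D$, the subgroup $D$ is the multiplicative part of $E[\ell^k]$. If $k=0$ there is one such point, and $g_v\ge0$. If $k\ge1$, consider the modular unit
\[
u_D:=\frac{\Delta(E/D)^\ell}{\Delta(E/\ell D)\,\Delta(E)^{\ell-1}},
\]
where the discriminants are taken with respect to differentials that correspond under the quotient maps. On a Tate curve with $|D\cap\mu_{\ell^k}|=\ell^a$, the quotient $E/D$ has parameter of order $\ell^{2a-k}$ in $q$. Hence $u_D$ has order $1-\ell$ in $q$ if $a<k$, and order $\ell^{k+1}-\ell^{k-1}+1-\ell$ if $a=k$. The cusps with $a=k$ lie in open discs with boundary point $\xi_D$, and they make up the fraction $1/(\ell^{k}+\ell^{k-1})$ of the divisor $j^*(\infty)$. Therefore, on $|j|_v\le1$,
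\[
-\log|u_D|_v=(\ell-1)\,\mu\; g_v(\,\cdot\,,\xi_D)+\text{constant}.
\]
At a point of good reduction, $|\Delta(E/D)/\Delta(E)|_v$ and $|\Delta(E/\ell D)/\Delta(E)|_v$ lie between $|\ell|_v^{12k}$ and $1$. So $g_v(\,\cdot\,,\xi_D)$ varies by $O(k\log\ell)/\mu$ on the support of $\nu_v$. Its mean there is zero, and the bound follows.
\end{proof}

\subsection{A uniform Mumford inequality}

\begin{proposition}\label{upper}
There is an absolute constant $C_0$ with the following properties.
\begin{enumerate}
\item For distinct non-cuspidal $P,Q\in X(\Qb)$, we have $\la P,Q\ra_U\le C_0(h(P)+h(Q)+\log L)/\mu$.
\item If $U=\KK(L)$ and $j(P)\ne0,1728,\infty$, then $\la P,P\ra_U\le C_0(h(P)+\log L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{neron} and Lemma \ref{green}. For (2), write $j=j(P)$ and let $\gamma$ run over $\SL_2(\Z/L\Z)/\{\pm I\}$. Since $\sum_\gamma[\gamma P]=0$, formula \eqref{neron} gives $\la P,P\ra_U\le\sum_v\sum_{\gamma\ne1}g_v(P,\gamma P)$.

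Suppose that $X(L)\to\mathbb P^1$ has an analytic section $s$ through $P$ over the disc $|t-j|_v<r_v$. The function $g_v(P,s(t))+\log|t-j|_v$ is harmonic there. By Lemma \ref{green} and the minimum principle, it is at least $\log r_v-c_v/\mu$. Hence
\[
\sum_{\gamma\ne1}g_v(P,\gamma P)=\lim_{t\to j}\big(\lambda_v(j,t)-g_v(P,s(t))\big)\le2\log^+|j|_v-\log r_v+c_v/\mu .
\]
For infinite $v$ we may take $r_v=\min(|j|_v,|j-1728|_v)$. For finite $v$ with $|j|_v>1$ we may take $r_v=|L|_v^2$, since the Tate parameter has an analytic $L$-th root on that disc.

For finite $v$ with $|j|_v\le1$, consider the family
\[
y^2+xy=x^3-\frac{36x+1}{t-1728}
\]
with $j$-invariant $t$, and make the change of variables that gives good reduction at $t=j$. For a suitable absolute constant $C$, the resulting coefficients vary by less than $|L|_v^2$ on the disc of radius $r_v=|Lj(j-1728)|_v^C$. By smoothness, an $L$-torsion point at $t=j$ extends to a section whose $L$-th multiple has formal parameter smaller than $|L|_v^2$. By Hensel's lemma this multiple is divisible by $L$ in the formal group, so the section can be corrected to a torsion section. This gives $s$.

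With these choices $-\sum_v\log r_v\ll h(P)+\log L$, which proves (2).
\end{proof}

\section{A lower bound from abelian surfaces}\label{surfaces}

Let $g_0$ and $\mu_0$ be the genus and the degree of $X(L_0)$. Since $2g_0/\mu_0\to1/6$, we can fix an absolute constant $L_0\ge3$ such that $(2g_0-3C_0)/\mu_0>1/8$. For a prime $p\nmid2L_0$ and a Cartan subgroup $C_p$, put
\[
V:=\{g\in\KK(L_0):g\bmod p\in C_p\}.
\]

\begin{proposition}\label{lower}
Consider a sequence of primes $p\to\infty$, of Cartan subgroups $C_p$, and of non-cuspidal, non-CM points $P,Q\in X_V(\Qb)$ of bounded degree over $\Q$. Assume that $h(P)=h(Q)=h\gg p$. Then:
\begin{enumerate}
\item $\la P,P\ra_V\ge h/8$ for all large $p$;
\item if $P\ne Q$ throughout the sequence, then $\la P,Q\ra_V\ge-o(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of part (1)]
On the fixed curve $X_{\KK(L_0)}$, the self-pairing of the image of $P$ is $(2g_0/\mu_0)h+o(h)$. Expand it by \eqref{projection}. By Proposition \ref{upper}(1), the terms other than $\la P,P\ra_V$ add up to at most $3C_0h/\mu_0$ for large $p$.
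\end{proof}

By \eqref{neron}, part (2) says that $P$ and $Q$ cannot be too close at too many places. To prove it, we map all the curves $X_V$ into fixed threefolds.

\subsection{Heights relative to the diagonal}

Let $\cA$ be the moduli variety over $\Qb$ of principally polarized abelian surfaces with full level $L_0$ structure, including all its components. Let $\cA_k\to\cA$ be the finite \'etale cover that classifies, in addition, an endomorphism of $A[2^k]$. Let $\cA^*$ be the Satake compactification and $\cA_k^*$ its normalization in $\cA_k$. The Hodge bundle $\omega$ is ample on both. We use heights relative to closed subschemes, as in \cite{Si}. Let $h_\partial$ be the height relative to the boundary of $\cA^*$, and $h_{\Delta_k}$ the height relative to the diagonal $\Delta_k\subseteq\cA^*_k\times\cA^*_k$.

\begin{lemma}\label{gcd}
Let $A_i\ne A'_i$ be points of $\cA(\Qb)$, equipped with idempotents $e_i,e'_i$ of rank two on their $2$-adic Tate modules, and let $h_i\to\infty$. Assume that the following hold for $A_i$, and likewise for $A'_i$:
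\begin{enumerate}
\item[(i)] $h_\omega(A_i)\asymp h_i$ and $h_\partial(A_i)=o(h_i)$;
\item[(ii)] the least Rosati norm of a non-scalar endomorphism of $A_i$ tends to infinity.
\end{enumerate}
Then, along a subsequence,
\[
\lim_{k\to\infty}\ \limsup_{i\to\infty}\ h_{\Delta_k}\big((A_i,e_i),(A'_i,e'_i)\big)/h_i=0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Pass to a subsequence that is generic in an irreducible subvariety of $\cA^*\times\cA^*$, meaning that every proper closed subset contains only finitely many terms. This subvariety is not contained in the diagonal. Choose a smooth projective birational model $Z$ of it, on which the boundary and the diagonal pull back to divisors $\partial$ and $W$ whose union has simple normal crossings. Put $Z^\circ:=Z-\partial$ and $r:=\dim Z$.

The two families of abelian surfaces over $Z^\circ$ are non-constant by (i). By (ii), their geometric generic fibers have endomorphism ring $\Z$, and so have Mumford--Tate group $\mathrm{GSp}_4$. The connected monodromy group of each family is a non-trivial normal subgroup of $\Sp_4$ by \cite[Theorem 1]{An}, and hence equals $\Sp_4$.

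By a diagonal argument we may assume that, for each $k$, almost all of the points given by $(e_i,e'_i)$ lie in a single connected component $Z_k^\circ$ of the pullback of $\cA_k\times\cA_k$ to $Z^\circ$. Let $\pi:Z_k\to Z$ be the normalization of $Z$ in $Z_k^\circ$. Let $D$ be a component of $W$ that is not in $\partial$. Let $D_k$ be the union of the components of $\pi^{-1}(D)$ that map into $\Delta_k$, and write $\delta_k\deg\pi$ for its degree over $D$.

\textbf{Step 2.} We claim that $\delta_k\to0$. Take a complex point $z\in D\cap Z^\circ$, and identify the two abelian surfaces at $z$ by the isomorphism $\beta$ between them. Let $\Pi\subseteq\Sp_4(\Z_2)^2$ be the closure of the monodromy group at $z$. The inverse limit of the fibers of the $Z_k$ over $z$ is the $\Pi$-orbit of a pair $(e,e')$ of idempotents of rank two. So $\lim\delta_k$ is the Haar measure of
\[
\{(g,g')\in\Pi:\ geg^{-1}=g'e'g'^{-1}\}.
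\]
Suppose that this measure is positive. The equation is analytic, so it holds on a coset of an open subgroup. After moving $(e,e')$ within its orbit, we have $e=e'$, and $g^{-1}g'$ commutes with $e$ for all $(g,g')$ in the identity component $\mathbf H$ of the Zariski closure of $\Pi$.

The group $\mathbf H$ maps onto both factors $\Sp_4$, and it is not $\Sp_4\times\Sp_4$ because $e$ is not scalar. All automorphisms of $\mathfrak{sp}_4$ are inner, so $\mathbf H=\{(g,\gamma g\gamma^{-1})\}$ for some $\gamma\in\Sp_4(\Qb_2)$. The elements $g^{-1}\gamma g\gamma^{-1}$ generate a connected normal subgroup of $\Sp_4$ that commutes with $e$. This subgroup is trivial, so $\gamma$ is central.

Thus $\beta$ is invariant under a subgroup of finite index in the monodromy group. By the theorem of the fixed part \cite[\S4]{De}, it extends to an isomorphism of the two families over a finite \'etale cover of $Z^\circ$. The extension respects polarizations and level structures, since it does so at $z$. So $Z$ maps into the diagonal. This contradiction proves the claim.

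\textbf{Step 3.} Fix a very ample divisor $\mathcal L$ on $Z$ such that $\mathcal L+D$ is very ample, and fix a rational number $0<\epsilon<1$. We claim that $\epsilon\pi^*\mathcal L-D_k$ is big for large $k$.

The cover $\pi$ is branched only along $\partial$. By Abhyankar's lemma, the components of $\pi^{-1}(D)$ are disjoint. So $D_k$ is a Cartier divisor, equal to $\pi^*D$ near its support. Let $n$ be large and sufficiently divisible. For $0\le a<n$, the divisor $2n\mathcal L-(n\epsilon\mathcal L-aD)$ is base point free. Imposing vanishing along $D_k$ one order at a time, we get
\begin{align*}
h^0\big(Z_k,n(\epsilon\pi^*\mathcal L-D_k)\big)&\ge h^0(Z_k,n\epsilon\pi^*\mathcal L)-n\,h^0(D_k,2n\pi^*\mathcal L)\\
&=\frac{n^r\deg\pi}{r!}\Big(\epsilon^r\mathcal L^r-r2^{r-1}\delta_k\,(\mathcal L^{r-1}\cdot D)\Big)+o(n^r).
\end{align*}
The claim follows from Step 2.

\textbf{Step 4.} Our sequence is generic, so Step 3 gives $h_{D_k}\le\epsilon h_{\mathcal L}+O_k(1)$ along it. Also $h_{\mathcal L}\ll h_i$, because $\omega\boxtimes\omega$ is big on $Z$. Over $Z^\circ$, the pullback of $\Delta_k$ is open and closed in $\pi^*W$. So it equals $\sum_Dm_DD_k$ there, where $m_D$ is the multiplicity of $D$ in $W$. By the Nullstellensatz,
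\[
h_{\Delta_k}\le\sum_Dm_Dh_{D_k}+O_k\big(h_\partial(A_i)+h_\partial(A'_i)+1\big).
\]
By (i), the right side is $O(\epsilon h_i)+o(h_i)$, with an implied constant independent of $k$ and $\epsilon$.
\end{proof}

\subsection{The surface attached to a Cartan structure}

Let $\alpha\in C_p$ be a non-scalar element of determinant $-1$. For a point $(E,\eta V)$ of $X_V$, the element $\alpha$ acts on $E[p]$. As in Masser and W\"ustholz \cite{MW}, we use its graph to form an abelian surface isogenous to $E^2$. Namely, let $A$ be the surface with Tate module
\begin{equation}\label{lattice}
T(A)=\{(u,u')\in T(E)^2:\ u'\equiv\alpha u\bmod p\}.
\end{equation}
Since $\det\alpha=-1$, the product polarization divided by $p$ is a principal polarization on $A$. The surface inherits a level $L_0$ structure from $E^2$, and $T_2(A)=T_2(E)^2$ carries the projection $e$ onto its first factor. We obtain morphisms $X_V\to\cA_k^*$ over $\Qb$.

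Let $P,Q$ be as in Proposition \ref{lower}, and put $R:=p^{1/10}$. At each complex embedding, write the period lattice of the curve underlying $P$ or $Q$ as $\Z+\Z\tau$, with $\tau$ in the standard fundamental domain. We choose $\alpha$ so that:
\begin{enumerate}
\item[(A)] $t:=\tr\alpha$ is not congruent modulo $p$ to a fraction whose numerator and denominator have absolute value at most $R$;
\item[(B)] none of these lattices contains a pair $(u,u')\ne(0,0)$ with $u'\equiv\alpha u\bmod p$ and $|u|,|u'|\le R$.
\end{enumerate}
There are at least $p-3$ candidates for $\alpha$. Condition (A) excludes $O(R^2)$ of them. Each pair $(u,u')$ excludes at most one, and the number of lattices is bounded, so (B) excludes $O(R^4)$. Hence $\alpha$ exists for large $p$.

\begin{lemma}\label{surfacelemma}
If $P\ne Q$, then their images $A,A'$ in $\cA$ satisfy the hypotheses of Lemma \ref{gcd}, with $h_i=h$.
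\end{lemma}

\begin{proof}
\emph{Endomorphisms.} Let $b\in\End(A)\subseteq M_2(\Q)$. Then $pb$ maps $T(E)^2$ into $T(A)$. So $pb$ is integral, and its image in $E[p]^2$ lies in the graph of $\alpha$. As $\alpha$ is not scalar, this image is zero, and so $b\in M_2(\Z)$. Using $\alpha^2=t\alpha+1$, we find that
\[
\End(A)=\mathcal O:=\{b\in M_2(\Z):\ b_{21}\equiv b_{12}\text{ and } b_{22}-b_{11}\equiv t\,b_{12}\bmod p\}.
\]
The Rosati involution is transposition. By (A), every non-scalar element of $\mathcal O$ has an entry larger than $R/2$ in absolute value. This gives (ii).

\emph{Distinctness.} Suppose that $A$ and $A'$ are the same point of $\cA$. The isomorphism has the form $b\otimes\phi$, with $b\in\GL_2(\Q)$ and $\phi:E\to E'$ a quasi-isogeny. The matrix $b$ normalizes $\mathcal O$. The Jacobson radical of $\mathcal O\otimes\Z_p$ is $pM_2(\Z_p)$, so $b$ normalizes $M_2(\Z)$. After scaling, $b\in\GL_2(\Z)$. Since $M_2(\Z)\,T(A)=T(E)^2$, the map $\phi$ is then an isomorphism. The polarizations force $b$ to be orthogonal, and the level structures force it to be scalar modulo $L_0$. So $b=\pm I$, and we may take $b=I$. Now $\phi$ respects the level $L_0$ structures and commutes with $\alpha$. The centralizer of $\alpha$ is $C_p$, so $P=Q$.

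\emph{Heights.} We have $h_\omega(A)\asymp h$ by Faltings' comparison of heights \cite[Chapter V]{FC}, since the isogeny $A\to E^2$ has degree $p^2$ and $\log p=o(h)$.

It remains to bound $h_\partial(A)$. Put $y_v:=\operatorname{Im}\tau$ for infinite $v$, and $y_v:=\log^+|j(E)|_v$ for finite $v$. When $y_v>0$, consider the quadratic form $(|u|^2+|u'|^2)/(py_v)$ on the pairs with $u'\equiv\alpha u\bmod p$. Here $u,u'$ lie in $\Z+\Z\tau$ if $v$ is infinite, and in the cocharacter group $\Z$ of the Tate curve if $v$ is finite. This is the Riemann form of $A$ in the first case, and the inverse of its monodromy pairing in the second. Let $b_v$ be the reciprocal of its minimum, and put $b_v=0$ if $y_v=0$. By reduction theory and the local charts of a toroidal compactification \cite[Chapter IV]{FC}, the local height of $A$ relative to the boundary is $O(b_v)+O_v(1)$. Here and below, $O_v(1)$ is zero for almost all $v$. Thus $h_\partial(A)\ll1+\sum_vb_v$.

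Call $v$ \emph{special} if $y_v>0$ and the line in $E[p]$ given by $\Z$ is stable under $\alpha$. There are three kinds of non-zero pairs.
\begin{itemize}
\item If $(u,u')\notin\Z^2$, then $|u|^2+|u'|^2\ge\max(y_v,R)^2\ge Ry_v$, by (B).
\item If $(u,u')\in\Z^2$ and $v$ is not special, then $p$ divides $u$ and $u'$.
\item If $(u,u')\in\Z^2$ and $v$ is special, then $u^2+u'^2\ge R$. Otherwise $u'/u$ is an eigenvalue of $\alpha$ and $t\equiv(u'^2-u^2)/(uu')$, contrary to (A).
\end{itemize}
It follows that
\[
\sum_vb_v\ll\frac pR+\frac hp+\frac pR\sum_{v\text{ special}}y_v .
\]
Special places occur only if $C_p$ is split. At a special place, one of the two quotients of $E$ by the eigenlines of $\alpha$ has $\log^+|j|_v\gg py_v$. Both quotients have height $O(h)$, so the last sum is $O(h/p)$. Since $h\gg p$, we obtain $h_\partial(A)\ll h/R=o(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}(2)]
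We may assume that $P$ and $Q$ lie on the same component $X$. Fix $k$. Choose a basis $s_0,\dots,s_n$ for the sections of a very ample power $\omega^{6w}$ on $\cA_k^*$. The isogeny $A\to E^2$ identifies the pullback of $\omega^{6w}$ to $X$ with the bundle of modular forms of weight $12w$, that is, with $j^*\mathcal O(w)$. Give this bundle the norms $\|F\|_v:=|F/\Delta^w|_v/\max(1,|j|_v)^w$, and put $u_v:=\log\max_a\|s_a\|_v$. We claim that
\begin{equation}\label{oscillation}
\sum_v\Big(\sup_{\operatorname{supp}\nu_v}u_v-u_v(P)\Big)\ll_k\log p+\log h .
\end{equation}
Indeed, in Faltings' norm on $\omega$, the logarithm of $\max_a\|s_a(A)\|$ is $O_v(1)$ at finite places and $O(\log(2+b_v))$ at infinite places \cite[Chapter V]{FC}. At infinite places we always have $b_v\le py_v$. The isogeny changes logarithms of norms by $O_k(\big|\log|p|_v\big|)$. Finally, Faltings' norm for $E$ agrees with $\|\cdot\|_v$ at finite places, and its logarithm differs by $O_k(\log(2+y_v))$ at infinite places. This proves \eqref{oscillation}.

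Consider the sections $F_{ab}:=s_a(\cdot)s_b(Q)-s_b(\cdot)s_a(Q)$. The local height of the image of $(P,Q)$ relative to $\Delta_k$ is
\[
\lambda_{\Delta_k,v}=u_v(P)+u_v(Q)-\log\max_{a,b}\|F_{ab}(P)\|_v .
\]
It is finite by Lemma \ref{surfacelemma}. Let $F$ be an $F_{ab}$ that attains the maximum. It has $w\mu$ zeros $z$ on $X$, one of which is $Q$, and Jensen's formula reads
\[
\sum_zg_v(P,z)=\int\log\|F\|_v\,d\nu_v-\log\|F(P)\|_v .
\]
Applying Lemma \ref{green} to the other zeros, we obtain
\[
g_v(P,Q)\le\lambda_{\Delta_k,v}+\sup_{\operatorname{supp}\nu_v}u_v-u_v(P)+\log^+|2|_v+wc_v .
\]
Summing over $v$ and using \eqref{neron} and \eqref{oscillation} gives $\la P,Q\ra_V\ge-h_{\Delta_k}-o(h)$ for each fixed $k$. By Lemmas \ref{gcd} and \ref{surfacelemma}, no subsequence can have $\la P,Q\ra_V\le-\delta h$ with a fixed $\delta>0$.
\end{proof}

\section{Independence of Cartan subgroups}\label{keyproof}

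In this section we prove Proposition \ref{keyprop}. Suppose that it fails for some $d$ and $m$. By duality, there is a sequence of data $(E,\CC,\theta)$, where $\theta=(\theta_q)$ is a character of $\prod_{q\in\CC}\bar C_q$ that is trivial on $H$, and where
\[
n_1:=\prod_{\theta_q\ne1}q\longrightarrow\infty .
\]
The largest prime factor $p$ of $n_1$ also tends to infinity. Put $h:=h(j(E))$. By Le Fourn's isogeny estimate \cite[Theorem 5.2]{LF}, every prime $q$ for which $G(q)$ normalizes a Cartan subgroup satisfies $q\ll_d1+h$. Hence
\begin{equation}\label{isogenybound}
h\gg_dp\qquad\text{and}\qquad\sum_{q\in\CC}\log q\ll_dh .
\end{equation}
Fix a large number $Y_0$, to be chosen at the end in terms of $d$. All estimates below hold far enough along the sequence. Implied constants depend only on $d$, unless a subscript indicates otherwise.

\subsection{A test function}

Let $m'$ be the product of $m$ and all primes $\ell\le Y_0$ that do not divide $n_1$. It is bounded along the sequence. Put
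\[
\mathcal U:=\{g\in\KK(m'):\ g\bmod q\in C_q\text{ for all }q\mid n_1\}.
\]
The character $\theta$ of $\tilde G\cap\mathcal U$ is trivial on the common kernel of the $\ve_q$ with $q\in\CC$ and $q\nmid m'n_1$. So it equals $\ve:=\prod_{q\mid n_2}\ve_q$, for some product $n_2$ of such primes. Put $n:=n_1n_2$. Define a function on $M_2(\Z/m'n_1\Z)$ by
\[
\Phi_1(\gamma u):=\ve(\gamma)\theta(u)\qquad(\gamma\in\tilde G,\ u\in\mathcal U),
\]
and by zero elsewhere. It is well defined, because $\ve=\theta$ on $\tilde G\cap\mathcal U$.

Let $\mathfrak c_q\subseteq M_2(\F_q)$ be the span of $C_q$. Its orthogonal complement $\mathfrak c_q^\perp$ for the trace form is the span of the other coset of the normalizer. Define a function on $M_2(\Af)$, supported on $M_2(\Zh)$, by
\[
\Phi:=\Phi_1\cdot\prod_{q\mid n_2}\big(\mathbf 1_{\mathfrak c_q}-\mathbf 1_{\mathfrak c_q^\perp}\big).
\]
For $n'\mid n$, let $\Omega(n')$ be the set of $g\in M_2(\Zh)$ that reduce into $\mathfrak c_q\cup\mathfrak c_q^\perp$ for every $q\mid n'$. For $g\in\GG$, put $r(g):=|\det g|^{-1}\in\Q_{>0}$. By construction:
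\begin{equation}\label{phiprops}
\begin{gathered}
|\Phi|\le\mathbf 1_{\Omega(n)},\qquad\Phi=1\text{ on }\tilde G,\\
\Phi(g)\ne0\ \Longrightarrow\ g\in\KK\ \text{ or }\ r(g)>Y_0\qquad(g\in\GG).
\end{gathered}
\end{equation}

Let $\hat\Phi(x):=\int\Phi(y)\psi(\tr xy)\,dy$, where $\psi$ is the standard character of $\Af$ and $M_2(\Zh)$ has volume one. Write $\omega(n)$ for the number of prime factors of $n$. The function $\Phi_1$ is a signed sum of $O_{m'}(2^{\omega(n_1)})$ translates of $\theta\mathbf 1_{\mathcal U}$. For $q\mid n_1$, the local Fourier transform of $\theta_q\mathbf 1_{C_q}$ is $q^{-4}$ times a Gauss sum over $\F_{q^2}$, or times a product of two Gauss sums over $\F_q$. \emph{Because $\theta_q\ne1$}, it has absolute value at most $q^{-3}$. For $q\mid n_2$, the local factor $\Phi_q$ satisfies $\hat\Phi_q(x)=-q^{-2}\Phi_q(qx)$. Therefore
\begin{equation}\label{fourier}
\Big|\hat\Phi\Big(\frac{g}{m'n}\Big)\Big|\ll_{m'}\frac{2^{\omega(n_1)}}{n^2n_1}\,\mathbf 1_{\Omega(n_2)}(g).
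\end{equation}

\subsection{A matrix coefficient}

Put $L:=L_0m'n$ and $U:=\KK(L)$. By \eqref{isogenybound}, $\log L\ll h$. Let $x=(E,\eta)$, where $\eta$ is the basis that defines $\rho_E$, and let $\mathbb E$ denote averaging over $G_\Q$. The class $D:=\mathbb E_\sigma[\sigma x]$ lies in $J_U(\Q)\otimes\Q$. Give $\GG$ the Haar measure with $\vol\KK=1$. Define a $U$-bi-invariant function $f$ on $\GG$ by requiring that
\begin{equation}\label{deff}
\int\varphi f\,dg=\mathbb E_{\sigma,\tau}\sum_{g\in\GG/U}\varphi(g)\,\la\sigma x,\tau xg\ra_U
\end{equation}
for all compactly supported $U$-bi-invariant $\varphi$. The right side is the pairing of $D$ with its image under the Hecke operator of $\varphi$. The function $f$ is real and invariant under $\Q^\times$, and $f(g^{-1})=f(g)$. For a Schwartz function $\Psi$ on $M_2(\Af)$ and $t>0$, put
\[
\Theta(\Psi,t):=\int_\GG\Psi(g)f(g)e^{-2\pi r(g)t}\,dg .
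\]

\begin{lemma}\label{functional}
We have $\Theta(\Psi,t)=-t^{-2}\,\Theta(\hat\Psi,1/t)$. Moreover, for every $Y>0$,
\begin{equation}\label{afe}
\int\Psi f\,r^{-1}e^{-2\pi r/Y}dg=\int\hat\Psi f\,r^{-1}e^{-2\pi rY}dg .
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is a finite sum of matrix coefficients of representations of $\GG$ attached to newforms $F$ of weight two that occur in $J_U(\Q)\otimes\C$. Passing to the new vector, we see that each such $F$ occurs in $J_1(N)(\Q)\otimes\C$, where $N$ is its level. By Kato's theorem \cite[Corollary 14.3]{Ka}, and the Galois invariance of the vanishing of $L(F,1)$, it follows that $L(F,1)=0$.

Put $Z(\Psi,s):=(2\pi)^{-s}\Gamma(s)\int\Psi f\,r^{-s}dg$. This is the Mellin transform of $\Theta(\Psi,t)$. By Godement and Jacquet \cite{GJ}, it is a sum of the completed functions $L(F,s)$ multiplied by finite Dirichlet series, and it satisfies $Z(\Psi,s)=-Z(\hat\Psi,2-s)$. The sign is the archimedean root number $i^2$. Mellin inversion gives the first assertion. Also $\int_0^\infty\Theta(\Psi,t)\,dt=Z(\Psi,1)=0$. Splitting this integral at $t=1/Y$ and applying the first assertion gives \eqref{afe}.
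\end{proof}

Define a function $a\ge0$ as in \eqref{deff}, but keeping only the terms for which $\sigma x=\tau xg$ on $X_U$. For fixed $\sigma$ and $\tau$, the set of such $g$ is empty or has the form $\Q^\times g_0U$ with $g_0\in M_2(\Zh)$ primitive, because $\End(E)=\Z$. By Proposition \ref{upper}(2), for $n'\mid n$ and $t>0$,
\begin{equation}\label{atoms}
\int_{n'^{-1}M_2(\Zh)}a\,e^{-2\pi rt}dg\ll h\sum_{k\ge1}e^{-2\pi k^2t/n'^2}\ll\frac{hn'}{\sqrt t}.
\end{equation}
If such a $g$ lies in $\KK$, then $\sigma j(E)=\tau j(E)$. \emph{Because $K=\Q(j(E))$}, this means that $\tau\in\sigma G_K$, and so $g\in\tilde GU$. Hence
\begin{equation}\label{support}
a=0\quad\text{on }\KK-\tilde GU .
\end{equation}

To the other terms of \eqref{deff} we apply Proposition \ref{upper}(1). If $g\in L^{-1}M_2(\Zh)$, the curve underlying $\tau xg$ is related to $\tau E$ by an isogeny of degree at most $L^2r(g)$. So its height is $O(h+\log^+r(g))$. The point $\sigma x$ is equidistributed among the components of $X_U$, and the number of components times $\mu$ is $[\KK:U]/2$. It follows that
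\begin{equation}\label{majorant}
f\le a+c\quad\text{on }\GG\cap L^{-1}M_2(\Zh),\qquad\text{where }c(g):=C_1(h+\log^+r(g))
\end{equation}
and $C_1$ depends only on $d$. The sign in Lemma \ref{functional} turns this one-sided bound into a bound for $|f|$.

\begin{lemma}\label{tail}
Let $n'\mid n$, let $Y'\ge1/2$, and let $Y\ge1$ satisfy $\log Y\ll h$. Then
\[
\int_{\Omega(n'),\ r>Y'}|f|\,r^{-1}e^{-2\pi r/Y}dg\ll h\big(Y'^{-1/3}+Y^{1/2}n'^{-9/10}+Yn'^{-19/10}\big).
\]
\end{lemma}

\begin{proof}
By dyadic summation, it is enough to prove that, for $T\ge1$,
\begin{equation}\label{dyadic}
\int_{\Omega(n'),\ r\le T}|f|\,dg\ll(h+\log T)\big(T^{2/3}+T^{3/2}n'^{-9/10}+T^2n'^{-19/10}\big).
\end{equation}
The set $\Omega(n')$ is a union of $2^{\omega(n')}$ lattices $\Lambda$ of additive volume $n'^{-2}$. The Fourier transform of $\mathbf 1_\Lambda$ is $n'^{-2}\mathbf 1_{\Lambda^\vee}$, where $\Lambda^\vee\subseteq n'^{-1}M_2(\Zh)$ has additive volume $n'^2$. By \eqref{majorant}, $|f|\le2(a+c)-f$. Using Lemma \ref{functional} and then \eqref{majorant} again, we obtain
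\[
\int_\Lambda|f|e^{-2\pi r/T}dg\le2\int_\Lambda(a+c)e^{-2\pi r/T}dg+\frac{T^2}{n'^2}\int_{\Lambda^\vee}(a+c)e^{-2\pi rT}dg .
\]
At each prime, the measure $dg$ is at most $3|\det g|^{-2}$ times the additive measure. Away from $n'$, the integral matrices with $r\le y$ have measure $O(y^2)$. So for all $y>0$, the part of $\Lambda$ with $r\le y$ has measure $O(3^{\omega(n')}n'^{-2}y^2)$, and that of $\Lambda^\vee$ has measure $O(3^{\omega(n')}n'^2y^2)$. Together with \eqref{atoms}, this bounds the left side of \eqref{dyadic} by a constant times
\[
6^{\omega(n')}(h+\log T)\big(T^{1/2}+T^{3/2}/n'+T^2/n'^2\big).
\]
If $n'<T$, then \eqref{dyadic} follows from $6^{\omega(n')}\ll n'^{1/10}$. If $n'\ge T$, replace $n'$ by its smallest divisor $n''\ge T$. This enlarges $\Omega(n')$, and $6^{\omega(n'')}\ll T^{1/10}$. So \eqref{dyadic} holds in this case too.
\end{proof}

\begin{lemma}\label{head}
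We have $\operatorname{Re}\int_\KK\Phi f\,dg\ge h/(8d)-o(h)$.
\end{lemma}

\begin{proof}
Let $\mathcal N\subseteq\KK$ be the preimage of the normalizer of $C_p$. It contains $\tilde G$ and the support of $\Phi|_\KK$, and its volume is $O(p^{-2})$. By \eqref{phiprops} and \eqref{support}, we have $\Phi=1$ at every point of $\KK$ where $a\ne0$. So \eqref{majorant} gives $(1-\operatorname{Re}\Phi)f\le2C_1h$ on $\KK$, and therefore
\[
\operatorname{Re}\int_\KK\Phi f\,dg\ge\int_{\mathcal N}f\,dg-o(h).
\]
Let $V$ be as in Section \ref{surfaces}. By \eqref{projection},
\[
\int_{\mathcal N}f\,dg=\mathbb E_{\sigma,\tau}\sum_{g\in\mathcal N/V}\la\sigma x,\tau xg\ra_V .
\]
The index $[\mathcal N:V]$ is an absolute constant. The points $\sigma x$ and $\tau xg$ of $X_V$ have bounded degree and height $h\gg p$. So Proposition \ref{lower} applies to every sequence of terms, and each term is at least $-o(h)$, uniformly. With probability at least $1/d$ we have $\tau\in\sigma G_K$. In that case one of the terms is $\la\sigma x,\sigma x\ra_V\ge h/8$.
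\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
Apply \eqref{afe} with $\Psi=\Phi$ and $Y:=n_1^{3/2}n_2$. Note that $Y\to\infty$ and $Y\le n^{3/2}$. By \eqref{phiprops}, Lemma \ref{head}, and Lemma \ref{tail} with $n'=n$, the real part of the left side is at least
\[
\frac h{8d}-O\big(hY_0^{-1/3}\big)-o(h).
\]
On the right side, substitute $g/(m'n)$ for $g$, and put $Y_1:=(m'n)^2/Y=m'^2n_1^{1/2}n_2$. By \eqref{fourier} and Lemma \ref{tail} with $n'=n_2$, the right side is
\[
\ll_{m'}\frac{2^{\omega(n_1)}}{n_1}\int_{\Omega(n_2)}|f|\,r^{-1}e^{-2\pi r/Y_1}dg\ll_{m'}\frac{2^{\omega(n_1)}}{n_1^{1/2}}\,h=o(h).
\]
The constant in $O(hY_0^{-1/3})$ depends only on $d$. So for $Y_0$ large in terms of $d$, these two estimates contradict each other. This proves Proposition \ref{keyprop}, and with it Theorems \ref{levelthm} and \ref{sizethm}.
\end{proof}

\section{An $S_3$-entanglement created by base change}\label{basechange}

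We end by explaining the hypothesis $K=\Q(j(E))$ in Theorem \ref{levelthm}. Suppose that a non-CM curve $E/\Q$ has $G(2)=\GL_2(\F_2)$, and that $G(p)$ is the normalizer of a non-split Cartan subgroup for some large prime $p\equiv2\bmod3$. Such curves are expected not to exist, but this is not known.

Both $G(2)$ and $G(p)$ map onto the symmetric group $\mathfrak S_3$. By Theorem \ref{levelthm}, the image of $G$ in $\mathfrak S_3\times\mathfrak S_3$ contains $\mathfrak A_3\times\mathfrak A_3$. It maps onto both factors, so it contains the diagonal. Let $K$ be the fixed field of the diagonal, which has degree $3$ or $6$. Over $K$, the curve $E$ has a non-abelian entanglement at level $2p$. So a version of Theorem \ref{levelthm} for all fields of degree at most $6$ would rule out these curves. Theorem \ref{sizethm} shows that, whatever the answer to Serre's question, entanglements created in this way have commutator subgroups of bounded order.

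\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem{BP} Yu. Bilu and P. Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. 173 (2011).

\bibitem{BJ} J. Brau and N. Jones, \emph{Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{CT} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. 162 (2013).

\bibitem{CP} P. L. Clark and P. Pollack, \emph{Pursuing polynomial bounds on torsion}, Israel J. Math. 227 (2018); arXiv:1705.10401.

\bibitem{DLM} H. Daniels, \'A. Lozano-Robledo and J. Morrow, \emph{Towards a classification of entanglements of Galois representations attached to elliptic curves}, Rev. Mat. Iberoam. 39 (2023).

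\bibitem{DM} H. Daniels and J. Morrow, \emph{A group theoretic perspective on entanglements of division fields}, Trans. Amer. Math. Soc. Ser. B 9 (2022).

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Fu} L. Furio, \emph{Effective bounds for adelic Galois representations attached to elliptic curves over the rationals}, arXiv:2412.10340.

\bibitem{FL} L. Furio and D. Lombardo, \emph{Serre's uniformity question and proper subgroups of $C_{ns}^+(p)$}, arXiv:2305.17780.

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{JM} N. Jones and K. McMurdy, \emph{Elliptic curves with non-abelian entanglements}, New York J. Math. 28 (2022).

\bibitem{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

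\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.

\bibitem{LF} S. Le Fourn, \emph{Surjectivity of Galois representations associated with quadratic $\Q$-curves}, Math. Ann. 365 (2016). The cited result is Theorem 4.2 in arXiv:1212.4713.

\bibitem{LL} S. Le Fourn and P. Lemos, \emph{Residual Galois representations of elliptic curves with image contained in the normaliser of a nonsplit Cartan}, Algebra Number Theory 15 (2021).

\bibitem{MW} D. Masser and G. W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993).

\bibitem{Me} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).

\bibitem{Mo} F. Momose, \emph{Rational points on the modular curves $X_{\rm split}(p)$}, Compositio Math. 52 (1984).

\bibitem{Mu} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965).

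\bibitem{Pa} P. Parent, \emph{Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres}, J. Reine Angew. Math. 506 (1999); arXiv:alg-geom/9611022.

\bibitem{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem{Si} J. H. Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. 279 (1987).

\bibitem{Th} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, thesis, Universit\'e de Rennes 1, 2005.

\bibitem{Zh} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993).

\bibitem{Zy} D. Zywina, \emph{Explicit open images for elliptic curves over $\Q$}, arXiv:2206.14959.

\end{thebibliography}

\end{document}
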